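\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{chunk}[theorem]{}
\numberwithin{equation}{theorem}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\sfk}{\mathsf k}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\be}{\mathbf e}
\newcommand{\bu}{\mathbf u}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\ol}{\overline}
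\newcommand{\ssm}{\smallsetminus}
\newcommand{\pw}[1]{^{\langle #1\rangle}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\supp}{Supp}

\begin{document}

\title[Powers of Cube Complexes]{Powers of Cube Complexes \& Resolutions of Powers of Cover Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cooper, El Khoury, Faridi, Mayes-Tang, Morey, \c{S}ega and Spiroff showed that a tree resolving a square-free monomial ideal determines cubical minimal resolutions of all its powers. We extend their theorem to every projective dimension. Suppose that the cover ideal $I$ of a graph is minimally resolved by a polyhedral complex $\Gamma$ whose labels are affine on each cell. We construct cubical complexes $\ol{\Gamma^r}$ from $\Gamma$ alone, and prove that they minimally resolve $I^r$ for all $r$ if and only if the graph is perfect. The square $I^2$ has a cubical minimal resolution whether or not the graph is perfect. If either the perfect or the affine hypothesis is dropped, a power of $I$ can fail to have any minimal cellular resolution; in the first case this happens in projective dimension two.
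\end{abstract}

\maketitle

\section{Introduction}

Since the work of Taylor \cite{T} and of Bayer and Sturmfels \cite{BS}, labeled cell complexes have been a basic source of free resolutions of monomial ideals. Little is known about how such a description changes when the ideal is raised to a power. The following problem was posed by Cooper, El Khoury, Faridi, Mayes-Tang, Morey, \c{S}ega and Spiroff \cite[Question 1.1]{Trees}; a version of it appears again in \cite{Div}.

\begin{question}\label{q:main}
Suppose that a monomial ideal $I$ is minimally resolved by a cell complex $\Gamma$. Does $\Gamma$ determine cell complexes that minimally resolve the powers $I^r$?
\end{question}

The main theorem of \cite{Trees} says that it does when $I$ is square-free of projective dimension one, so that $\Gamma$ is a tree \cite{FH}. Morse resolutions of the same powers are built in \cite{Morse}, and Lu, Shan and Wang \cite{LSW} showed that these powers have linear quotients when $I$ has a linear resolution.

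Up to a monomial factor, a square-free ideal of projective dimension one is the cover ideal of a perfect graph. Also, every labeling of a tree is {\it affine}: on each cell, the exponent vector is an affine function of the vertex. We show that these two properties are enough in any dimension.

\begin{maintheorem}
Let $I$ be the cover ideal of a graph $G$, and suppose that an affinely labeled polyhedral complex $\Gamma$ supports a minimal free resolution of $I$. Then $\Gamma$ is a CAT(0) cube complex, and the cubical complexes $\ol{\Gamma^r}$ of Definition \ref{d:power}, which depend only on $\Gamma$, have the following properties.
\begin{enumerate}
\item $\ol{\Gamma^r}$ supports a minimal free resolution of $I^r$ for every $r\ge1$ if and only if $G$ is perfect, if and only if the crossing graph of $\Gamma$ is perfect.
\item For any $G$, the complex $\ol{\Gamma^r}$ supports a minimal free resolution of $\bigcap_Q(Q)^{r(|Q|-1)}$, where $Q$ runs over the nonempty cliques of $G$.
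\item For any $G$, a subcomplex of $\ol{\Gamma^2}$ depending only on $\Gamma$ supports a minimal free resolution of $I^2$.
\end{enumerate}
\end{maintheorem}

For a tree the crossing graph has no edges, and (1) is the theorem of \cite{Trees}, with the same complexes. Every finite CAT(0) cube complex occurs as $\Gamma$, and we determine all its possible labelings (Theorems \ref{t:structure} and \ref{t:resolution}). The graphs in question include all very well-covered graphs and all cographs, and they are closed under substitution (Example \ref{e:classes}). In the perfect case the Betti numbers of $I^r$ depend only on the crossing graph (Corollary \ref{c:betti}). The proof in \cite{Trees} rests on the Rees algebra being a complete intersection. That tool is not available here, and we contract the relevant subcomplexes directly.

Section \ref{s:limits} shows that the natural stronger statements are false. Without perfection, there is an $I$ of projective dimension two, with an affine linear resolution, such that no CW complex supports a minimal resolution of $I^r$ for any large $r$ (Theorem \ref{t:pd2}). Thus Question \ref{q:main} has a negative answer for square-free ideals in the first dimension not treated in \cite{Trees}. Part (3) has no analogue for any $r\ge3$ (Theorem \ref{t:three}), and the affine hypothesis cannot be removed, even for perfect graphs (Theorem \ref{t:nonaffine}).

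Some of our ideals have been studied by other methods. Herzog and Hibi resolved the cover ideals of Cohen--Macaulay bipartite graphs and computed the depths of their powers \cite{HH1,HH2}. Lu and Wang \cite{LW} treated generalized co-letterplace ideals and their powers, and Crupi and Ficarra \cite{CF} resolved the cover ideals of Cohen--Macaulay very well-covered graphs. On the negative side, Velasco \cite{Ve} found the first ideals with no minimal CW resolution, and it is shown in \cite{BMSW} that dependence on the characteristic can first appear in a power.

\section{Setup}

Throughout, $R$ is a polynomial ring over a field $\sfk$ and $M$ is the product of its variables. All complexes are finite, and ``acyclic'' means nonempty with zero reduced homology over $\sfk$. For a vector $w$ and a set $A$ of indices, we put $w(A)=\sum_{i\in A}w_i$.

\begin{chunk}\label{ss:cellular}{\bf Cellular resolutions.}
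Let $\Gamma$ be a polyhedral cell complex with vertex set $V$. For $W\subseteq V$, let $\Gamma[W]$ consist of the cells with all vertices in $W$. Label each vertex $v$ by a monomial $m_v$, and each cell by the lcm of the labels of its vertices. Let $\Gamma_{\le m}$ consist of the cells whose labels divide $m$. By \cite[Section 1]{BS}, $\Gamma$ supports a free resolution of $(m_v\mid v\in V)$ if and only if every $\Gamma_{\le m}$ is empty or acyclic. The resolution is minimal if and only if no cell has the same label as one of its facets.

For square-free labels and a variable $x$, put
$$V_x=\{v\in V\mid x\nmid m_v\}.$$
The complexes $\Gamma_{\le m}$ are then the complexes $\Gamma[W]$, where $W$ is an intersection of some of the $V_x$. We always count $V$ itself as such an intersection.
\end{chunk}

\begin{definition}
The labeling is {\bf affine} if, for every variable $x$ and every cell $P$, the function $v\mapsto\deg_xm_v$ on the vertices of $P$ extends to an affine function on $P$. A resolution supported on an affinely labeled polyhedral complex is called {\bf affine}.
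\end{definition}

Every simplicial resolution is affine. For a complex of cubes, the condition says that the two diagonals of each square have the same product of labels.

\begin{chunk}\label{ss:cover}{\bf Cover ideals.}
Let $G$ be a simple graph on the variables of $R$. Its {\bf cover ideal} is $J(G)=\bigcap_{\{x,y\}\in E(G)}(x,y)$. It is minimally generated by the monomials $M/\prod_{x\in S}x$, where $S$ is a maximal independent set.

A family of nonempty sets is {\bf Helly} if every pairwise intersecting subfamily has a common element. If the $m_v$ are square-free, then $M/\prod_{x\in S}x$ lies in $(m_v\mid v\in V)$ exactly when $\bigcap_{x\in S}V_x\ne\varnothing$. So this ideal is a cover ideal $J(G)$ if and only if the $V_x$ are nonempty and Helly. In that case $x$ and $y$ are adjacent in $G$ if and only if $V_x\cap V_y=\varnothing$.

For $I=J(G)$, define
$$I\pw r=\Big(\prod_xx^{r-w_x}\ \Big|\ w_x\in\ZZ_{\ge0},\ w(Q)\le r\text{ for every clique $Q$ of $G$}\Big).$$
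Equivalently, $I\pw r=\bigcap_Q(Q)^{r(|Q|-1)}$: given a monomial $m$ in the intersection, take $w_x=\max(r-\deg_xm,0)$.

A graph is {\bf perfect} if the chromatic number of each induced subgraph equals its clique number. Perfection is preserved by complements and by substituting a perfect graph for a vertex \cite{Lo}. A graph is perfect if and only if it has no {\bf odd hole} (induced odd cycle of length at least five) and no {\bf odd antihole} (induced complement of such a cycle) \cite{CRST}.
\end{chunk}

The next fact is known in several forms; see \cite{Vi,FHV}.

\begin{lemma}\label{l:perfect}
For $I=J(G)$, we have $I^r=I\pw r$ for all $r\ge1$ if and only if $G$ is perfect.
\end{lemma}

\begin{proof}
Both ideals are generated by monomials $\prod x^{r-w_x}$ with $0\le w_x\le r$. Let $G^w$ arise from $G$ by replacing each $x$ with a clique of size $w_x$. Such a monomial lies in $I^r$ exactly when $G^w$ is $r$-colorable, and in $I\pw r$ exactly when $G^w$ has clique number at most $r$. If $G$ is perfect, then so is every $G^w$. For the converse, take $w$ with entries in $\{0,1\}$.
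\end{proof}

\begin{example}\label{e:running}
Let $G$ consist of two triangles $x_1y_1z$ and $x_2y_2z$. Then
$$I=J(G)=z(x_1,y_1)(x_2,y_2)+(x_1y_1x_2y_2).$$
It has an affine minimal resolution on a square, whose vertices carry the four multiples of $z$, together with an edge from $zy_1y_2$ to $x_1y_1x_2y_2$.
\end{example}

\section{Powers of Cube Complexes}

In this section we define $\ol{\Gamma^r}$ for a CAT(0) cube complex $\Gamma$, list its cells, and label them. We then show that every affine minimal resolution of a cover ideal fits into this framework. For a finite set $Z\subseteq\ZZ^q$, let $\square(Z)$ be the polyhedral complex of all axis-parallel unit cubes, of any dimension, with all their vertices in $Z$.

\begin{definition}
A {\bf median system} is a finite nonempty set $V$ with a Helly family $\cH$ of nonempty proper subsets, called {\bf halfspaces}, that separates points and is closed under complementation $h\mapsto\bar h$. A pair $\{h,\bar h\}$ is a {\bf hyperplane}. Two hyperplanes {\bf cross} if each side of one meets each side of the other; this defines the {\bf crossing graph} $H$. A {\bf facing family} is a possibly empty set of pairwise disjoint halfspaces.
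\end{definition}

Fix a root $v_0\in V$, and let $h_1,\dots,h_q$ be the halfspaces not containing it. We identify the vertex set of $H$ with $[q]$, and $v\in V$ with the $0/1$ vector that records which $h_i$ contain $v$. The complexes $\Gamma=\square(V)$ are exactly the finite CAT(0) cube complexes \cite{Sa,Ch}; we use this fact only as terminology.

\begin{definition}[{\bf The complex $\ol{\Gamma^r}$}]\label{d:power}
Fix $r\ge1$. For $\ba\in\ZZ^q$ and $K\subseteq\cH$, put
$$\ba(h_i)=a_i,\qquad\ba(\bar h_i)=r-a_i,\qquad\ba(K)=\sum_{h\in K}\ba(h).$$
Define
$$\cP_r=\{\ba\in\ZZ^q\mid\ba(K)\le r\text{ for every facing family }K\}\quad\text{and}\quad\ol{\Gamma^r}=\square(\cP_r).$$
\end{definition}

A change of root only replaces some coordinates $a_i$ by $r-a_i$. For $\ba\in\cP_r$ and halfspaces $k\subseteq h$, we have $0\le\ba(k)\le\ba(h)\le r$. Write $rV$ for the set of sums of $r$ elements of $V$. If $\ba$ is such a sum, then $\ba(h)$ counts the summands in $h$, so $rV\subseteq\cP_r$. The Helly property gives $\cP_1=V$. The inequalities defining $\cP_r$ are dilates of the clique inequalities of Johnson and Padberg \cite{JP}.

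\begin{chunk}{\bf The cubes of $\ol{\Gamma^r}$.}
Set
$$\cN_r=\{\bb\in\ZZ_{\ge0}^q\mid\bb(L)\le r\text{ for every independent set $L$ of $H$}\}.$$
For $\bb\in\ZZ^q$, define $\ba=\varphi(\bb)$ recursively by
\begin{equation}\label{e:phi}
a_i=b_i+\max\{\ba(K)\mid K\text{ is a facing family of proper subsets of }h_i\}.
\end{equation}
This is a bijection of $\ZZ^q$, modeled on the transfer map of Stanley \cite{St}. For $B\subseteq[q]$, let $\cC(\ba,B)$ be the cube with vertices $\ba-\sum_{i\in B'}\be_i$, where $B'\subseteq B$.
\end{chunk}

\begin{proposition}\label{p:cubes}
We have $\varphi(\cN_r)=\cP_r$. The cells of $\ol{\Gamma^r}$ are the cubes $\cC(\varphi(\bb),B)$ with $\bb\in\cN_r$ and $B\subseteq\supp(\bb)$.
\end{proposition}

\begin{proof}
Let $\ba=\varphi(\bb)$. At most one member of a facing family contains $v_0$. So the nontrivial inequalities defining $\cP_r$ are
\begin{enumerate}
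\item[(i)] $\ba(K)\le a_i$, for facing families $K$ of proper subsets of $h_i$;
\item[(ii)] $\ba(K)\le r$, for facing families $K\subseteq\{h_1,\dots,h_q\}$.
\end{enumerate}
Those of type (i) say that $\bb\ge0$; assume this. A set $L$ is independent in $H$ exactly when the $h_j$ with $j\in L$ are pairwise nested or disjoint. Grouping such a family under its maximal members, we see by induction that $a_i$ is the largest value of $\bb(L)$ over independent sets $L$ with $h_j\subseteq h_i$ for all $j\in L$. The same grouping shows that (ii) holds exactly when $\bb\in\cN_r$.

Now let $\bb\in\cN_r$. If $b_i=0$, then $\ba-\be_i$ violates (i). If $B'\subseteq\supp(\bb)$, then subtracting $\sum_{i\in B'}\be_i$ from $\ba$ increases no left side in (i) or (ii), and lowers each $a_i$ by at most $b_i$. The result therefore lies in $\cP_r$.
\end{proof}

\begin{chunk}\label{ss:label}{\bf Labeling $\ol{\Gamma^r}$ with monomials.}
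An {\bf admissible labeling} assigns to each variable $x$ a facing family $K_x$ that does not cover $V$, in such a way that every halfspace belongs to some $K_x$. The vertex $\ba\in\cP_r$ then receives the label
$$m_\ba=\prod_xx^{\ba(K_x)}.$$
These labels are affine, and $m_{v_1+\dots+v_r}=m_{v_1}\cdots m_{v_r}$. For $r=1$ they are square-free, and the sets $V_x=\bigcap_{h\in K_x}\bar h$ are nonempty and Helly. Hence $(m_v\mid v\in V)$ is a cover ideal.

Let $g_i^+$ be the product of the variables $x$ with $h_i\in K_x$, and $g_i^-$ the product of those with $\bar h_i\in K_x$. These monomials are coprime and different from $1$, and $m_{\ba-\be_i}=m_\ba g_i^-/g_i^+$. Thus $\cC(\ba,B)$ has label $m_\ba\prod_{i\in B}g_i^-$. For $B=\{j_1<\dots<j_t\}$, the homogenized differential is
\begin{equation}\label{e:diff}
\partial\bu_{\cC(\ba,B)}=\sum_{k=1}^t(-1)^{k+1}\Big(g_{j_k}^-\,\bu_{\cC(\ba,B\ssm\{j_k\})}-g_{j_k}^+\,\bu_{\cC(\ba-\be_{j_k},B\ssm\{j_k\})}\Big).
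\end{equation}
\end{chunk}

\begin{example}\label{e:running2}
In Example \ref{e:running}, let the root be $zy_1y_2$. For $i=1,2$, let $h_i$ consist of the vertices of the square divisible by $x_i$, and let $h_3$ consist of the fifth vertex. Then $\ol{\Gamma^r}$ is the step pyramid on
$$\cP_r=\cN_r=\{\ba\in\ZZ_{\ge0}^3\mid a_1+a_3\le r,\ a_2+a_3\le r\},$$
with labels $m_\ba=x_1^{a_1+a_3}x_2^{a_2+a_3}y_1^{r-a_1}y_2^{r-a_2}z^{r-a_3}$.
\end{example}

The hyperplanes in the next proof are parallel classes of edges, as in \cite{Sa}. The absence of triangles is akin to the fact that the Scarf complex of a cover ideal is a graph \cite[Lemma 5.2]{CEM}.

\begin{theorem}[{\bf Affine minimal resolutions of cover ideals}]\label{t:structure}
Suppose that $\Gamma$ supports an affine minimal resolution of a cover ideal. Then its vertex set $V$ carries a median system, determined by the face poset of $\Gamma$, such that $\Gamma\cong\square(V)$ and the labels come from an admissible labeling.
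\end{theorem}

\begin{proof}
Write $f_x(v)=\deg_xm_v\in\{0,1\}$.

\smallskip
{\it Step 1: every cell is a parallelotope.} Let $F$ be a facet of a cell $P$. By minimality, some $f_x$ vanishes on $F$ but not on $P$. Being affine, it equals $1$ at every vertex of $P$ outside $F$. In particular each $2$-cell is a triangle or a parallelogram.

Suppose that $P$ is a triangle, and let $x_1,x_2,x_3$ be variables obtained in this way from its edges. Let $W$ be the intersection of the $V_x$ with $x\nmid\lcm(P)$. By the Helly property, $W\cap V_{x_1}\cap V_{x_2}\cap V_{x_3}\ne\varnothing$. So the three complexes $\Gamma[W\cap V_{x_i}]$ and all their intersections are acyclic, and hence so is their union $A$. Now $A$ contains $\partial P$ but not $P$. Writing $\partial P=\partial c$ with $c$ a chain in $A$, we get a $2$-cycle $P-c$ of the acyclic complex $\Gamma[W]$. Therefore $P$ is a facet of a $3$-cell of $\Gamma[W]$. That cell has the same label as $P$, contrary to minimality.

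A polytope whose $2$-faces are all centrally symmetric is a zonotope \cite[Section 7.3]{Z}. So every cell $P$ is a translate of $\sum_j[0,u_j]$, where the $u_j$ are pairwise nonparallel edge vectors. Let $\ell$ be the linear part of the function $f_x$ attached to a facet. The $\ell(u_j)$ are integers and $\sum_j|\ell(u_j)|=\max_Pf_x-\min_Pf_x=1$, so $\ell$ is nonzero on exactly one $u_j$. No $u_j$ is parallel to all facets. Hence the $u_j$ are linearly independent, and from now on we call the cells cubes.

\smallskip
{\it Step 2: halfspaces.} Consider the equivalence relation on directed edges generated by identifying equally directed opposite sides of squares. Let $E$ be a class. The ratio $m_w/m_v$ is the same for all $[v,w]\in E$. By minimality there are variables $x,y$ such that all tails of $E$ lie in $V_x\ssm V_y$ and all heads lie in $V_y\ssm V_x$. An affine $0/1$ function on a cube depends on at most one coordinate. So if a cube contains an edge of $E$, then its edges in $E$ are exactly those joining two opposite facets, one made of tails and one of heads.

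Call a family $\cF$ of subsets of $V$ {\it good} if it contains $V_z$ for every variable $z$, is Helly, and has $\Gamma[W]$ acyclic for each nonempty intersection $W$ of its members. The $V_z$ form a good family. Let $\cF$ be good, and let $W$ be such an intersection for which $Y=\Gamma[W]$ contains an edge of $E$. Let $N$ be the union of the closed cubes of $Y$ that contain an edge of $E$, and $Y^\circ$ the union of those that do not. Then $N\cap Y^\circ=N_0\sqcup N_1$, where the vertices of $N_0$ are tails and those of $N_1$ are heads. As $Y$ is acyclic, the Mayer--Vietoris sequence gives
\begin{equation}\label{e:MV}
\widetilde H_i(N_0\sqcup N_1)\cong\widetilde H_i(Y^\circ)\oplus\widetilde H_i(N).
\end{equation}
The inclusion $N_0\sqcup N_1\to Y^\circ$ factors through the abstract disjoint union of the acyclic complexes $\Gamma[W\cap V_x]$ and $\Gamma[W\cap V_y]$. Hence $Y^\circ$ has at most two components, and no homology in positive degrees.

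For $W=V$, the complex $N$ is connected, because $E$ is a single class. By \eqref{e:MV}, $Y^\circ$ then has exactly two components, with vertex sets $h\supseteq V_y$ and $\bar h\supseteq V_x$. These sets depend only on $E$, and $E$ is the set of edges from $\bar h$ to $h$.

We claim that $\cF\cup\{h,\bar h\}$ is good. Let $W$ be a nonempty intersection of members of $\cF$. If $\Gamma[W]$ has no edge in $E$, then $W$ lies in $h$ or in $\bar h$. Otherwise $Y^\circ=\Gamma[W\cap h]\sqcup\Gamma[W\cap\bar h]$ with both parts nonempty, so both are acyclic. For the Helly property, let $A_1,\dots,A_t\in\cF$ and $h$ intersect pairwise. If some $A_i$ lies in $h$, any common point of the $A_i$ will do. If not, each connected complex $\Gamma[A_i]$ contains an edge of $E$, so each $A_i$ meets $V_y$. Then the $A_i$ have a common point in $V_y\subseteq h$. The case of $\bar h$ is symmetric, and the claim follows.

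\smallskip
{\it Step 3: conclusion.} Let $\cH$ consist of the sets $h,\bar h$ from all classes. Adding them one pair at a time, we see that $\cH$ lies in a good family. The intersection of the halfspaces containing a given vertex induces a connected complex with no edges, so $\cH$ separates points. Thus $(V,\cH)$ is a median system.

Each edge is cut by exactly one hyperplane, and different directions of a cube belong to different hyperplanes. So $\Gamma$ is identified with a subcomplex of $\square(V)$. If it were proper, take a missing cube of least dimension. Its vertex set is an intersection of halfspaces that induces a sphere in $\Gamma$, which is impossible.

Finally, let $K_x$ consist of the halfspaces $h$ such that $f_x$ increases along the edges entering $h$. By Step 2 they are disjoint from $V_x$. The functions $f_x$ and $\sum_{h\in K_x}\mathbf 1_h$ both vanish on $V_x\ne\varnothing$ and change equally along every edge, so they are equal. Since $f_x\le1$, the family $K_x$ is facing. Every halfspace belongs to some $K_x$ by Step 2.
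\end{proof}

\section{Minimal cellular resolutions of $I^r$}

Fix a median system with an admissible labeling, and write $\Gamma=\square(V)$ and $I=(m_v\mid v\in V)=J(G)$. We first prove exactness, then identify the ideal being resolved, and then decide when that ideal is $I^r$.

\begin{chunk}{\bf Contracting subcomplexes.}
We remove one coordinate at a time, always choosing one that can be lowered freely. Eliminations of this kind are used in \cite{KS} to prove connectivity of the solution sets of integer linear systems.
\end{chunk}

\begin{lemma}\label{l:contract}
Let $Z_0=\cP_r$, or let $r=2$ and $Z_0=2V$. Choose $c_K\in\ZZ\cup\{\infty\}$ for each facing family $K$, and put
$$Z=\{\ba\in Z_0\mid\ba(K)\le c_K\text{ for all }K\}.$$
Then $\square(Z)$ is empty or contractible.
\end{lemma}

\begin{proof}
We use induction on $|Z|$, and may assume $|Z|>1$. Call a halfspace $h$ {\it moving} if $\ba(h)$ is not constant on $Z$.

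If $Z_0=\cP_r$, let $h$ be an inclusion-minimal moving halfspace. If $Z_0=2V$, all values lie in $\{0,1,2\}$, so each moving halfspace or its complement takes the value $0$ on $Z$. In this case let $h$ be minimal among the moving halfspaces that take the value $0$. Every halfspace $k\subsetneq h$ then takes the value $0$ too, and so vanishes on all of $Z$. In both cases no halfspace properly contained in $h$ is moving.

Let $l$ be the minimum of $\ba(h)$ on $Z$, attained at $\ba^*$. For $\ba\in Z$ with $\ba(h)>l$, let $\ba'$ be the neighboring lattice point with $\ba'(h)=\ba(h)-1$. We claim that
\begin{equation}\label{e:max}
\ba'(K)\le\max\{\ba(K),\ba^*(K)\}\quad\text{for every facing family }K.
\end{equation}
Indeed, $\ba'(K)\le\ba(K)$ unless $\bar h\in K$ and $h\notin K$. In that case the other members of $K$ are proper subsets of $h$, so $\ba'$ and $\ba^*$ agree on them, while $\ba'(\bar h)\le r-l=\ba^*(\bar h)$.

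If $Z_0=\cP_r$, then \eqref{e:max} gives $\ba'\in Z$. If $Z_0=2V$, write $\ba=v+w$ with $v\in h$. No halfspace properly contained in $h$ contains $v$. Hence $\bar h$ meets every halfspace other than $h$ that contains $v$. By the Helly property, some $v'\in V$ is separated from $v$ by $\{h,\bar h\}$ alone. Then $\ba'=v'+w\in2V$, and again $\ba'\in Z$.

Consequently $\square(Z)$ contains the whole prism between each of its cubes and the level $\ba(h)=l$. Sliding to that level is a deformation retraction onto $\square(Z')$, where $Z'=\{\ba\in Z\mid\ba(\{h\})\le l\}$. This is a smaller nonempty set of the same form.
\end{proof}

\begin{lemma}\label{l:generate}
The monomials $m_\ba$ with $\ba\in\cP_r$ generate $I\pw r$.
\end{lemma}

\begin{proof}
For a facing family $K$, write $C_K=\bigcap_{h\in K}\bar h$. Let $\ba\in\cP_r$. We claim that
\begin{equation}\label{e:clique}
\sum_{i=1}^t\big(r-\ba(K_i)\big)\le r
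\end{equation}
whenever $C_{K_1},\dots,C_{K_t}$ are nonempty and pairwise disjoint. We use induction on the number of $i$ with $|K_i|\ne1$. If there are none, the $C_{K_i}$ form a facing family, and \eqref{e:clique} is one of the inequalities defining $\cP_r$. Otherwise, say $|K_1|\ne1$. For $i>1$, the Helly property gives $h\in K_1$ and $k\in K_i$ with $\bar h\cap\bar k=\varnothing$, so that $C_{K_i}\subseteq h$. For each $h\in K_1$, apply the induction hypothesis to the family $\{h\}$ together with those $K_i$ for which $C_{K_i}\subseteq h$. This gives
$$\sum_{i\,:\,C_{K_i}\subseteq h}\big(r-\ba(K_i)\big)\le\ba(h).$$
Summing over $h\in K_1$ proves the claim. Since $C_{K_x}=V_x$, the numbers $w_x=r-\ba(K_x)\ge0$ satisfy $w(Q)\le r$ for every clique $Q$. Hence $m_\ba\in I\pw r$.

Conversely, let $w\ge0$ be integral with $w(Q)\le r$ for all cliques $Q$. For $A\subseteq V$, let $\omega(A)$ be the largest $w(Q)$ over the cliques $Q$, possibly empty, with $V_x\subseteq A$ for all $x\in Q$. Cliques taken from disjoint subsets of $V$ are disjoint, and their union is a clique. So $\sum_j\omega(A_j)\le\omega(A)\le r$ for pairwise disjoint subsets $A_j$ of $A$. Put $a_i=\omega(h_i)$. Then
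$$\ba(K)+\omega(C_K)\le r\quad\text{for every facing family }K.$$
If no member of $K$ contains $v_0$, this follows by taking $A=V$. If $\bar h_i\in K$, it follows by taking $A=h_i$, which contains $C_K$ and the other members of $K$. Thus $\ba\in\cP_r$ and $\ba(K_x)\le r-w_x$ for all $x$, so $m_\ba$ divides $\prod x^{r-w_x}$.
\end{proof}

\begin{chunk}{\bf Main results.}
Together with Theorem \ref{t:structure}, the next two theorems prove the Main Theorem.
\end{chunk}

\begin{theorem}\label{t:resolution}
Over every field, $\ol{\Gamma^r}$ supports an affine minimal resolution of $I\pw r$ for each $r\ge1$, and $\square(2V)$ supports an affine minimal resolution of $I^2$. In particular, $\Gamma$ supports one of $I$.
\end{theorem}

\begin{proof}
The vertex labels generate the stated ideals, by Lemma \ref{l:generate} and \ref{ss:label}. A label $m_\ba$ divides $m$ exactly when $\ba(K_x)\le\deg_xm$ for all $x$. So Lemma \ref{l:contract} and the criterion in \ref{ss:cellular} give exactness. Minimality follows from \eqref{e:diff}.
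\end{proof}

The equivalence of (2) and (3) below is a form of Sewell's theorem on perfect bidirected graphs \cite{Se}, conjectured in \cite{JP}. We include a short proof for our setting.

\begin{theorem}\label{t:main}
The following are equivalent.
\begin{enumerate}
\item $\ol{\Gamma^r}$ supports a minimal free resolution of $I^r$ for every $r\ge1$.
\item $G$ is perfect.
\item The crossing graph $H$ is perfect.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{t:resolution}, the $m_\ba$ with $\ba\in\cP_r$ are distinct minimal generators of $I\pw r$. Hence $I^r$ has exactly $|rV|$ minimal generators, and $I^r=I\pw r$ if and only if $rV=\cP_r$. By Lemma \ref{l:perfect}, each of (1) and (2) is therefore equivalent to $rV=\cP_r$ for all $r$. This condition does not involve the labeling. To compare it with (3), we may thus use the labeling with one variable for each halfspace $h$, assigned the family $\{\bar h\}$. Then $G$ is the graph on $\cH$ in which disjoint halfspaces are adjacent.

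Let $O$ be an odd hole or antihole of $G$. In $O$ each vertex has at least two neighbors, and no neighborhood contains another. So no member of $O$ contains another. Nor can $h,k\in O$ cover $V$, for a neighbor of $h$ other than $k$ would be contained in $k$. Thus distinct members of $O$ belong to distinct hyperplanes, and these cross exactly when the two members intersect. So the complement of $O$ is an induced subgraph of $H$.

Conversely, let $O$ be an odd hole or antihole of $H$. Distinct hyperplanes $e,f$ that do not cross have a unique pair of disjoint sides, $s(e,f)\in e$ and $s(f,e)\in f$. If $f$ and $f'$ cross and neither crosses $e$, then $s(e,f)=s(e,f')$; otherwise $s(f,e)$ and $s(f',e)$ would lie on opposite sides of $e$. The non-neighbors of $e$ in $O$ induce a nonempty connected graph, so they all determine the same side $s(e)$. For distinct $e,f\in O$, the sides $s(e)$ and $s(f)$ are disjoint exactly when $e$ and $f$ do not cross. So the complement of $O$ is an induced subgraph of $G$.
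\end{proof}

\begin{corollary}[{\bf The Betti numbers and projective dimension of $I^r$}]\label{c:betti}
If $G$ is perfect, then over every field
$$\beta_t(I^r)=\sum_{\bb\in\cN_r}\binom{|\supp(\bb)|}{t}.$$
Moreover, $\pd_RI^r$ is the largest number of vertices in an induced subgraph of $H$ with independence number at most $r$. For arbitrary $G$, the same formulas hold for $I\pw r$.
\end{corollary}

\begin{proof}
Count the cubes in Proposition \ref{p:cubes}. The supports of the vectors in $\cN_r$ are the sets containing no independent set of size $r+1$.
\end{proof}

In Example \ref{e:running2}, the Betti numbers of $I^2$ are $14,21,9,1$, and $\pd_RI^r=3$ for $r\ge2$. The next corollary extends the result of \cite{LSW} quoted in the introduction.

\begin{corollary}[{\bf Linear quotients}]
If $G$ is perfect and $I$ has a linear resolution, then every power of $I$ has linear quotients.
\end{corollary}

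\begin{proof}
Number the halfspaces so that $h_j\subsetneq h_i$ implies $j<i$, and order $\cP_r$ lexicographically. Suppose that $\ba'<\ba=\varphi(\bb)$ and that they first differ in coordinate $i$. Then $b_i>0$ by \eqref{e:phi}. If $\bar h_i\in K_x$, the other members of $K_x$ are proper subsets of $h_i$, so $\ba'(K_x)>\ba(K_x)$. Hence $(m_{\ba'}):m_\ba\subseteq(g_i^-)=(m_{\ba-\be_i}):m_\ba$. It follows that
$$(m_{\ba'}\mid\ba'<\ba):m_\ba=(g_i^-\mid b_i>0).$$
Each $g_i^-$ occurs in the differential of the minimal resolution of $I$, so it is a variable.
\end{proof}

\begin{example}\label{e:classes}
The following ideals satisfy the hypothesis of the Main Theorem.

(a) {\it Projective dimension one.} After dividing by the gcd of its generators, a square-free ideal of projective dimension one is Cohen--Macaulay of height two, and so is a cover ideal. It is minimally resolved by a tree \cite{FH}. The hyperplanes correspond to the edges, and no two cross. Here $\cN_r=\{\bb\ge0\mid\sum b_i\le r\}$ and $\varphi(\bb)_i=\sum_{h_j\subseteq h_i}b_j$. So Proposition \ref{p:cubes} gives exactly the cubes of \cite{Trees}, and Theorem \ref{t:main} gives the main theorem of that paper.

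(b) {\it Very well-covered graphs.} These are the graphs without isolated vertices in which every maximal independent set contains half of the vertices. They have perfect matchings \cite{Fa}. If $x$ and $y$ are matched, then $V_x$ and $V_y$ are complementary. So the $V_x$ form a median system, and $K_x=\{V\ssm V_x\}$ is an admissible labeling. The perfect ones include the unmixed bipartite graphs, and the graphs obtained from any perfect graph by attaching a pendant vertex to each vertex.

(c) {\it Substitution.} Let $\Gamma$ and $\Gamma'$ support affine minimal resolutions of $J(G)$ and $J(G')$, and substitute $G'$ for a vertex $x$ of $G$. For any vertex $v'$ of $\Gamma'$, the vertices of
$$(\Gamma\times\{v'\})\cup(\Gamma[V_x]\times\Gamma')$$
correspond to the maximal independent sets of the new graph, and this labeling is affine. The subcomplexes to be tested in \ref{ss:cellular} have the form $\Gamma[W\cap V_x]\times\Gamma'[W']$ or $(\Gamma[W]\times\{v'\})\cup(\Gamma[W\cap V_x]\times\Gamma')$, where $W,W'$ are intersections as in \ref{ss:cellular}. They are empty or acyclic. The resolution is minimal, since adjacent labels are incomparable and each exponent depends on at most one coordinate of a cube. Starting from the graphs on at most two vertices, we obtain all cographs.
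\end{example}

\section{Limits of the construction}\label{s:limits}

For a monomial ideal $L$ and a monomial $\mu$, let $\Delta^\mu(L)$ be the simplicial complex of sets $F$ of variables with $\mu/\prod_{x\in F}x\in L$. Then $\beta_{i,\mu}(L)=\dim_\sfk\widetilde H_{i-1}(\Delta^\mu(L);\sfk)$ by \cite[Theorem 1.34]{MS}. So torsion in the integral homology of $\Delta^\mu(L)$ makes the Betti numbers of $L$ depend on the characteristic.

We also use an obstruction in the spirit of \cite{Ve}. CW resolutions are meant in the sense of \cite{BW}: the complex $Y$ need not be regular, and its cells carry monomial labels such that each $Y_{\le m}$ is a subcomplex. Fix a flag triangulation $\Sigma$ of an aspherical integral homology $3$-sphere, such as the Brieskorn manifold $M(2,3,7)$ \cite{Mi}.

\begin{lemma}\label{l:obstruction}
If $\Delta^\mu(L)$ is homotopy equivalent to $\Sigma$, then no CW complex supports a minimal free resolution of $L$, over any field.
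\end{lemma}

\begin{proof}
Suppose that $Y$ does. Then $Y_{\le m}$ is acyclic for $m\in L$ and empty otherwise. Exactly one cell has label $\mu$, and it is a $4$-cell, attached by a map $\alpha\colon S^3\to Y'=\bigcup_{x\mid\mu}Y_{\le\mu/x}$. Since $Y_{\le\mu}$ is acyclic, $\alpha$ is nonzero on $H_3(-;\sfk)$.

The given cover of $Y'$ has nerve $\Delta^\mu(L)$, and its nonempty intersections are acyclic. Its homotopy colimit is homotopy equivalent to $Y'$ and projects to the nerve \cite[Section 4.G]{Ha}. By Mayer--Vietoris, this projection is an isomorphism on homology over $\sfk$. Composing with $\alpha$ gives a map $S^3\to\Sigma$ that is nonzero on homology. This contradicts $\pi_3(\Sigma)=0$.
\end{proof}

\begin{theorem}[{\bf Projective dimension two}]\label{t:pd2}
Let $\Delta$ be a nonempty simplicial complex. There is a cover ideal $I$ of projective dimension two, with an affine linear minimal resolution, such that for every large $r$ some $\Delta^\mu(I^r)$ is homotopy equivalent to $\Delta$. For $\Delta=\Sigma$, no CW complex supports a minimal free resolution of these powers.
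\end{theorem}

\begin{proof}
Enlarging the facets of $\Delta$ by new private vertices does not change its homotopy type. So we may assume that $\Delta$ has vertex set $[n]$, that all facets $F$ have $d$ elements, and that each $F$ has a vertex $p_F$ in no other facet. Put $t=n+1$ and
$$A_i=\{i\}\cup\{p_F\mid i\notin F\},\quad d_i=1\quad(i\in[n]),\qquad A_t=[n],\quad d_t=d.$$
The solutions $\xi\in\{0,1\}^n$ of
\begin{equation}\label{e:system}
\xi(A_i)=d_i\qquad(1\le i\le t)
\end{equation}
are the indicator vectors of the facets. Indeed, the equation indexed by any $p_F$ selects exactly one facet, and the others then determine $\xi$.

\smallskip
{\it The ideal.} Take the grid of points with rows $0,\dots,n$ and columns $0,\dots,2t+1$. For $j\in[n]$, let $e_j$ be the number of $i$ with $j\in A_i$. In row $j$, mark column $0$, and mark columns $2i-1$ and $2i$ whenever $j\in A_i$. The marked columns $0=c_0<\dots<c_{2e_j}=2t$ alternate in parity. Call the $2e_j$ segments $\{j\}\times[c_{s-1},c_s]$ {\it flaps}. Row $0$ has none.

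Let $V$ be the set of pairs $(p,S)$, where $p$ is a grid point and $S$ is a set of flaps containing $p$. The hyperplanes separate consecutive rows, separate consecutive columns, or separate the pairs with $f\in S$ from those with $f\notin S$, for a flap $f$. Pairwise intersecting halfspaces project to pairwise intersecting rectangles of the grid, which have a common point $p$. Letting $S$ consist of the flaps required by these halfspaces gives a common element $(p,S)$. So we have a median system.

A cube of $\square(V)$ is the product of a cell $\sigma$ of the grid and a cube whose directions are flaps containing $\sigma$. A square of the grid lies in no flap, an edge in at most one, and a point in at most two. Hence $\square(V)$ has dimension two. Use the labels
$$m_{((j,c),S)}=M\Big/\Big(x_jy_c\prod_{f\in S}z_f\prod_{f\notin S}z_f'\Big).$$
This labeling is admissible, and each halfspace belongs to exactly one family $K_x$. By Theorem \ref{t:resolution} and \eqref{e:diff}, the resulting cover ideal $I$ has an affine linear minimal resolution of length two.

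\smallskip
{\it Its powers.} Let $r\ge r_0=d+\sum_je_j$. Put $n_0=d$, $n_{2i-1}=|A_i|-d_i$ and $n_{2i}=d_i$ for $1\le i\le t$, and $n_{2t+1}=r-r_0$. Then $\sum_cn_c=r$. Set
$$\mu=M^r\Big/\Big(x_0^{r-r_0}\prod_{j\ge1}x_j^{e_j}\prod_cy_c^{n_c}\prod_fz_f(z_f')^{r-1}\Big).$$
Take $r$ pairs $(p,S)$ whose labels have a product dividing $\mu$. Exactly $n_c$ of them lie in column $c$, and each flap belongs to exactly one of the sets $S$. We have $|S|=0$ in column $2t+1$, $|S|\le1$ in columns $0$ and $2t$, and $|S|\le2$ elsewhere. These bounds add up to $2r_0-2d$, which is the number of flaps, so all of them are attained.

Thus each pair outside the last column sits at a marked point and uses all flaps through that point. The exponent of $x_0$ forces the remaining pairs into row $0$. As each flap is used once, the pairs in row $j\ge1$ occupy, once each, either all its even marked columns or all its odd ones. Put $\xi_j=1$ in the first case and $\xi_j=0$ in the second. Row $j$ then holds $e_j+\xi_j$ pairs, and the column counts are equivalent to \eqref{e:system}. Conversely, each solution of \eqref{e:system} gives such a choice of pairs. So the generators of $I^r$ dividing $\mu$ are the monomials $\mu/\prod_{j\in F}x_j$, where $F$ is a facet. Hence $\Delta^\mu(I^r)=\Delta$, and Lemma \ref{l:obstruction} gives the last assertion.
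\end{proof}

\begin{theorem}[{\bf The exponent two is optimal}]\label{t:three}
There is a very well-covered graph $G$ such that the Betti numbers of $J(G)^r$ depend on the characteristic for every $r\ge3$. So $J(G)$ has an affine minimal resolution, but no single cell complex minimally resolves $J(G)^r$ over all fields.
\end{theorem}

\begin{proof}
Let $\Delta$ triangulate $\RR P^2$ on six of the points of $[7]$. Let $\Xi\subseteq\{0,1\}^7$ consist of $(1,\dots,1)$ and the indicator vectors of the faces of $\Delta$, including the empty face. Build a graph $G_0$ from
\begin{itemize}
\item a triangle $p_1p_2p_3$;
\item for each $j\in[7]$, a triangle $u_{j,0}u_{j,1}w_j$ with edges $p_1u_{j,0}$, $p_2u_{j,1}$ and $p_3w_j$;
\item for each $\zeta\in\{0,1\}^7\ssm\Xi$, a $7$-cycle whose $j$th vertex is joined to $u_{j,\zeta_j}$.
\end{itemize}
Consider $3$-colorings in which $p_i$ has color $i$. The colors of $(u_{j,0},u_{j,1},w_j)$ are $(3,1,2)$ or $(2,3,1)$; put $\xi_j=0$ or $1$ accordingly. An odd cycle with two allowed colors at each vertex can be colored unless all its lists coincide. So the cycle of $\zeta$ can be colored unless all $u_{j,\zeta_j}$ have the same color. Since $\zeta$ is not constant, this happens only for $\xi=\zeta$. The vectors $\xi$ that come from colorings of $G_0$ are therefore exactly those in $\Xi$.

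Let $G_1$ be $G_0$ with a new vertex $p_0$ joined to all others. To form $G$, attach a pendant vertex $g'$ to each vertex $g$ of $G_1$. For each $j$, add also two adjacent vertices $x_{j,0},x_{j,1}$, joining $x_{j,0}$ to $p_1,u_{j,1}$ and $x_{j,1}$ to $p_0,p_2,u_{j,0}$. Each of $p_1,u_{j,1}$ is adjacent to each of $p_0,p_2,u_{j,0}$. So every maximal independent set contains exactly one of $x_{j,0},x_{j,1}$, and exactly one of $g,g'$. Thus $G$ is very well-covered. Put
$$\mu=M^r\Big/\Big(p_0^{r-3}(p_0')^3\prod_{g\in G_0}g(g')^{r-1}\prod_jx_{j,0}^{r-2}x_{j,1}\Big).$$
Take $r$ maximal independent sets whose generators have a product dividing $\mu$. Exactly $r-3$ of them contain $p_0$, and the other three give a coloring of $G_0$. The sets containing $p_0$ or $p_2$ contain $x_{j,0}$, the set containing $p_1$ contains $x_{j,1}$, and the set containing $p_3$ contains $x_{j,\xi_j}$. The product is therefore $\mu/\prod_jx_{j,\xi_j}$. Every $\xi\in\Xi$ occurs, since each independent set of $G_1$ is the trace of a maximal independent set of $G$.

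Identify $x_{j,1}$ with $\be_j$ and $x_{j,0}$ with $-\be_j$. Then $\Delta^\mu(J(G)^r)=B\cup\sigma$ in the boundary of the cross-polytope, where $\sigma$ is the positive facet and $B$ consists of the points whose positive coordinates form a face of $\Delta$. Moving linearly toward $(-1,\dots,-1)$ and rescaling contracts $B$. Since $B\cap\sigma=\Delta$, the union is homotopy equivalent to the suspension of $\RR P^2$, whose homology has $2$-torsion.
\end{proof}

\begin{theorem}[{\bf Labels that are not affine}]\label{t:nonaffine}
There is a perfect graph $G$ such that a CAT(0) cube complex supports a minimal free resolution of $J(G)$, while some power of $J(G)$ has no minimal free resolution supported on a CW complex.
\end{theorem}

\begin{proof}
Let $r$ be the number of vertices of $\Sigma$. Identify these vertices with a set $E\subseteq[r]^d$ in such a way that two of them span an edge exactly when they differ in every coordinate. For this, use one injective coordinate and, for each non-edge, one coordinate that identifies only its two ends. Take variables $x_{i,c}$ for $i\in[d]$ and $c\in[r]$, and $z_v$ for $v\in E$. Put $z_v=1$ for $v\notin E$, and label the grid $\square([r]^d)$ by
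$$m_v=M\Big/\Big(z_v\prod_ix_{i,v_i}\Big).$$
The sets $V_x$ are nonempty boxes. So they are Helly, and the grid supports a resolution of a cover ideal $J(G)$. It is minimal, because the variables $x_{i,c}$ distinguish each cube from its facets. The complement of $G$ arises from a complete $d$-partite graph by adding the vertices $z_v$, each joined to a clique. Hence $G$ is perfect.

Let $\mu=M^r/\prod_{i,c}x_{i,c}$. A product of $r$ labels divides $\mu$ exactly when the $r$ points differ pairwise in every coordinate, and it then equals $\mu/\prod_vz_v$, with $v$ running over these points. Any smaller set of points with this property extends to one of size $r$. As $\Sigma$ is flag, $\Delta^\mu(J(G)^r)=\Sigma$, and Lemma \ref{l:obstruction} applies.
\end{proof}

\begin{remark}
Theorem \ref{t:main} decides exactly when the complexes $\ol{\Gamma^r}$ resolve the ordinary powers. For a particular imperfect graph, other complexes may still do so. We do not classify those graphs.
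\end{remark}

\end{document}
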